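\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\id}{{\rm id}}
\newcommand{\diff}{{\mathtt{Diff}}}
\newcommand{\topo}{{\mathtt{Top}}}
\newcommand{\pl}{{\mathtt{PL}}}
\newcommand{\cat}{{\mathcal{C}}}
\newcommand{\mcg}{{\mathrm{MCG}}}
\newcommand{\esg}{{\mathscr{E}}}
\newcommand{\ff}{{\mathbf f}}

\begin{document}

\title{Codimension-two tori over which every mapping class extends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

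\begin{abstract}
For every $p\geq3$ we construct a smooth embedding $T^p\hookrightarrow\RR^{p+2}$ such that every orientation-preserving homeomorphism of $T^p$ extends to an orientation-preserving homeomorphism of $\RR^{p+2}$. The same holds for PL homeomorphisms, and every element of $\SL(p,\ZZ)$ extends to a diffeomorphism. This disproves a conjecture of Ding, Liu, Wang and Yao in every dimension $p\geq3$, and determines the least possible index of the extendable subgroup of an embedded torus. We also show that the PL-extendable subgroup of an unknotted $p$-torus has index exactly $2^p-1$.
\end{abstract}

\section{Introduction}

Let $\imath:T^p\hookrightarrow\RR^{p+2}$ be a smooth embedding of the standard torus. We ask how large the group of its mapping classes that come from the ambient space can be. The notation is that of Ding, Liu, Wang and Yao \cite{DLWY1}. For $\cat=\topo$, $\pl$ or $\diff$, the group $\mcg_\cat(T^p)$ consists of the isotopy classes of orientation-preserving $\cat$-automorphisms of $T^p$. Its \emph{extendable subgroup} $\esg_\cat(\imath)$ consists of those $[\tau]$ for which $\imath\circ\tau=\tilde\tau\circ\imath$ for some orientation-preserving $\cat$-automorphism $\tilde\tau$ of $\RR^{p+2}$. The linear maps form a subgroup $\SL(p,\ZZ)\leq\mcg_\cat(T^p)$.

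It is shown in \cite{DLWY1} that $\imath$ induces a bounding spin structure on $T^p$, which is fixed by $\esg_\topo(\imath)$. If this is not the Lie-group spin structure, then
\begin{equation}\label{old}
[\mcg_\topo(T^p):\esg_\topo(\imath)]\geq 2^p-1,
\end{equation}
with equality for unknotted embeddings \cite[Theorem 1.5]{DLWY1}, \cite{DLWY2}. For $p=2$ the Lie-group structure does not bound, so (\ref{old}) always holds. For $p\geq3$ it can be induced (cf.\ \cite{SST}), and then the spin structure gives no information. Conjecture 1.10 of \cite{DLWY1} asserts that $\esg_\topo(\imath)$ is nevertheless always a proper subgroup.

Much is known for surfaces. Montesinos \cite{Mo} and Hirose \cite{Hi} computed the extendable subgroups of unknotted surfaces in $S^4$, and S.~Wang and Z.~Wang \cite{WW} characterized the classes that extend over some embedding. Small extendable subgroups are constructed in \cite{LNSW,BS,Ni}, and large ones, in other $4$-manifolds, are studied in \cite{Le}. We know of no earlier result on the conjecture for any $p\geq3$. In this paper, we show that it fails for all of them.

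\begin{theorem}\label{main}
For every $p\geq3$ there is a smooth embedding $\imath:T^p\hookrightarrow\RR^{p+2}$ such that:
$$\esg_\topo(\imath)=\mcg_\topo(T^p),\qquad \esg_\pl(\imath)=\mcg_\pl(T^p),$$
and such that every element of $\SL(p,\ZZ)$ extends to a compactly supported diffeomorphism of $\RR^{p+2}$. If $p\leq5$, then also $\esg_\diff(\imath)=\mcg_\diff(T^p)$.
\end{theorem}

Thus the hypothesis of (\ref{old}) cannot be dropped for any $p\geq3$, and the spin obstruction is sharp for every bounding spin structure on a torus.

\begin{cor}\label{sharp}
Let $p\geq2$. Every bounding spin structure $\sigma$ on $T^p$ is induced by a smooth embedding $\imath:T^p\hookrightarrow\RR^{p+2}$ for which $\esg_\topo(\imath)$ is the full stabilizer of $\sigma$. The minimum of $[\mcg_\topo(T^p):\esg_\topo(\imath)]$ over all smooth embeddings is $3$ if $p=2$, and is $1$ if $p\geq3$.
\end{cor}

The PL and smooth indices of unknotted embeddings for $p>3$ are asked for in \cite[Remark 1.9]{DLWY1}. We answer the PL question completely.

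\begin{theorem}\label{unknotted}
If $\imath:T^p\hookrightarrow\RR^{p+2}$ is unknotted and $p\geq2$, then:
$$[\mcg_\pl(T^p):\esg_\pl(\imath)]=2^p-1.$$
The same holds in the smooth category when $p\leq5$.
\end{theorem}

Some restriction on $p$ is necessary in both smooth statements.

\begin{prop}\label{exotic}
If $p\geq8$ and $p\equiv0,1\bmod 8$, there is a diffeomorphism of $T^p$, supported in a disk, which does not extend smoothly over any smooth embedding $T^p\hookrightarrow\RR^{p+2}$.
\end{prop}

\begin{remark}
For the remaining $p\geq6$ we do not decide whether $\esg_\diff(\imath)$ can be all of $\mcg_\diff(T^p)$. Nor do we compute the smooth index of unknotted tori for $p\geq6$.
\end{remark}

We first build the exterior of the torus as a homotopy type. The model is a codimension-two version of Browder's complement \cite{Br}, a Thom space with one cell attached. It is described by one relation in a torus homotopy group of Fox \cite{Fo}. We show that the relation is $\SL(p,\ZZ)$-invariant up to a change of generators, by successive approximation as in the classification of Demushkin groups \cite{La}. Surgery theory then gives a smooth exterior.

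In Section \ref{Sec-prelim}, we set up the calculus of torus homotopy groups. In Section \ref{Sec-poincare}, we construct the invariant Poincar\'e exterior. In Section \ref{Sec-smooth}, we replace it by a smooth one. In Section \ref{Sec-tori}, we treat the homologically trivial mapping classes and prove the results above.

\section{Torus homotopy group preliminaries}\label{Sec-prelim}

In this section, we collect the homotopy theory we need, cf.\ \cite{Fo}, \cite[Chapters X, XI]{Wh}. Through Section \ref{Sec-smooth}, we fix $p\geq3$ and write $T=T^p$. A subset $I$ of $[p]=\{1,\dots,p\}$ is called \emph{proper} if $I\neq\emptyset,[p]$, and $I^c$ is its complement. Let:
$$X=S^1\vee\bigvee_{I\text{ proper}}S^{|I|+1}.$$
Let $t$ be the class of $S^1$, and let $\Lambda=\ZZ[t^{\pm1}]$. The elements of the $\Lambda$-module $\Pi_n=\pi_{n+1}(X)$, $n\geq1$, are said to have \emph{degree} $n$. The $I$-th sphere gives $x_I\in\Pi_{|I|}$. The Whitehead product $[u,v]$ adds degrees, and the composite $u\eta$ of $u$ with the Hopf map has degree $\deg u+1$. Both operations commute with $t$. Besides graded symmetry and the Jacobi identity, we use the following standard formulas. If $\deg u=\deg v\geq2$, then:
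\begin{equation}\label{eta2}
(u+v)\eta=u\eta+v\eta,\qquad 2(u\eta)=0,\qquad [u\eta,w]=[u,w]\eta.
\end{equation}
If $\deg u=\deg v=1$, then $(-u)\eta=u\eta$, and:
\begin{equation}\label{eta1}
(u+v)\eta=u\eta+v\eta\pm[u,v],\qquad [u\eta,w]=[u,w]\eta\pm[[u,w],u].
\end{equation}
The last formula is due to Barcus and Barratt \cite{BB}. Since $p\geq3$, if $\deg u=n<p$, then $u\eta^{p-n}$ has order at most $2$ and equals $(-u)\eta^{p-n}$.

The elements $t^jx_I$ are called \emph{letters}. A \emph{monomial} is an expression formed from letters by brackets and by $\eta$. Its \emph{weight} is the number of letters plus the number of $\eta$'s in it, which is at most its degree. Let $F^k$ be the span of the monomials of weight at least $k$, and let $D^k$ be the span of those among them that contain a bracket. By (\ref{eta2}) and (\ref{eta1}):
$$[F^k,F^l]\subset D^{k+l},\qquad F^k\eta\subset F^{k+1},\qquad D^k\eta\subset D^{k+1}.$$
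The Hurewicz map identifies $F^1/F^2$ with the reduced homology of the universal cover $\tilde X$. It is the free $\Lambda$-module on the $x_I$.

\begin{lemma}\label{span}
For $k\geq1$, the group $D^{k+1}$ is spanned by the brackets $[u,x]$, where $u\in F^k$ and $x$ is a letter.
\end{lemma}

\begin{proof}
A monomial containing a bracket has the form $[u,v]\eta^m$. We first treat $[u,v]$, by induction on the weight of $v$. If $u$ or $v$ is a letter, there is nothing to prove. Otherwise $\deg u\geq2$. If $v=[v',v'']$, use the Jacobi identity. If $v=v'\eta$, then $[u,v]$ equals $[u\eta,v']$, plus $\pm[[u,v'],v']$ when $\deg v'=1$. In both cases the total weight is unchanged and the right entries have smaller weight.

Next, for a monomial $u$ and a letter $x$, the element $[u,x]\eta$ equals $[u\eta,x]$, plus $\pm[[u,x],u]$ when $\deg u=1$. In the latter case $u$ is a letter. The lemma follows by induction on $m$.
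\end{proof}

Consider the group $\mathcal F=[\Sigma T,\tilde X]=[T,\Omega\tilde X]$, written multiplicatively. The element $t$ acts on it by an automorphism $g\mapsto g^t$, which is conjugation by the loop $t$. For nonempty $I$, let $q_I:T\to S^{|I|}$ be the projection to the subtorus $T^I$ followed by the collapse onto its top cell. For $u\in\Pi_{|I|}$, write $uq_I\in\mathcal F$ for $u\circ\Sigma q_I$. This is additive in $u$.

Fix an order of the nonempty subsets of $[p]$ in which \emph{the sets not containing $1$ precede the sets containing $1$}, and $[p]$ is last. Fox's description of $\mathcal F$, valid for any simply connected target, is as follows.
\begin{itemize}
\item[(F1)] Each $f\in\mathcal F$ is uniquely an ordered product $\prod_If_Iq_I$. We call the $f_I\in\Pi_{|I|}$ its \emph{coordinates}.
\item[(F2)] The commutator of $uq_I$ and $vq_J$ is $(\pm[u,v])q_{I\cup J}$ if $I\cap J=\emptyset$, with a sign depending only on $I,J$. It is trivial otherwise.
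\end{itemize}
Indeed, the $\Sigma q_I$ split $\Sigma T$ into spheres, and the skeleta of $T$ give a central series of $\mathcal F$; this gives (F1). The commutator factors through $q_I\wedge q_J:T\to S^{|I|+|J|}$, which is null-homotopic for dimension reasons if $I\cap J\neq\emptyset$; this gives (F2).

Let $\mathcal F^1$ be the set of elements with all coordinates in $F^1$. For $f\in\mathcal F$, define:
$$R(f)=\sum_{I\neq\emptyset}f_I\,\eta^{p-|I|}\in\Pi_p.$$
In a word, an \emph{inversion} is a pair of factors $uq_I$, $vq_{I^c}$ such that $1\in I$ and $uq_I$ stands to the left of $vq_{I^c}$.

\begin{lemma}\label{collect}
Let $f\in\mathcal F^1$ and $k\geq1$. Let $f'$ be obtained from the word $\prod f_Iq_I$ by inserting, anywhere, factors $u_jq_{J_j}$ with $u_j\in F^k$. Then $f'\in\mathcal F^1$, and:
\begin{align*}
f'_I&\equiv f_I+\sum_{J_j=I}u_j &&\bmod F^{k+1},\\
R(f')&\equiv R(f)+\sum_ju_j\eta^{p-|J_j|}+\sum_{\rm inversions}\pm[u,v]&&\bmod D^{k+2}.
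\end{align*}
The signs depend only on the index sets.
\end{lemma}

\begin{proof}
Sort the word by interchanging neighbors. An interchange of two of the given factors involves an inserted one. By (F2), any factor that it creates has coefficient in $D^{k+1}$. An interchange involving a created factor can only create a coefficient in $D^{k+2}$. Created factors have larger index sets, so the process ends. Merging the factors with equal index set gives the first congruence.

The map $u\mapsto u\eta^{p-|I|}$ is additive if $|I|\geq2$. If $|I|=1$, merging produces errors $[u,v]\eta^{p-2}$ with $v\in F^k$, which lie in $D^{k+2}$ because $p\geq3$. A created factor contributes an element of $D^{k+2}$ to $R(f')$, unless it comes from two given factors with complementary index sets. Two such factors are interchanged exactly when they form an inversion.
\end{proof}

\begin{lemma}\label{shear}
Let $A:T\to T$ be the elementary map that replaces the coordinate $z_a$ by $z_az_b$, where $a\neq b$. If $a\in I$ and $b\notin I$, put $I'=(I\setminus\{a\})\cup\{b\}$. Then:
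$$(uq_I)\circ A=(uq_I)\cdot((\pm u)q_{I'})\cdot((\pm u\eta)q_{I\cup\{b\}}).$$
For all other $I$, we have $(uq_I)\circ A=uq_I$.
\end{lemma}

\begin{proof}
If $a\notin I$, then $q_IA=q_I$. If $a,b\in I$, then $A$ descends to a degree-one map of $T^I$, so $q_IA\simeq q_I$. For the remaining case, let $\mu:T^{\{a,b\}}\to S^1$ be the multiplication. Its Hopf construction is $\pm\eta$. This means that in $[\Sigma T^{\{a,b\}},S^2]$ the class $\Sigma\mu$ is the product of $\Sigma q_{\{a\}}$, $\Sigma q_{\{b\}}$ and $(\pm\eta)\circ\Sigma q_{\{a,b\}}$. Smash with $q_{I\setminus\{a\}}$, if $|I|>1$, and compose with $u$.
\end{proof}

\section{Invariant Poincar\'e exterior}\label{Sec-poincare}

In this section, we prove the homotopy version of Theorem \ref{main}.

\begin{definition}
A \emph{Poincar\'e exterior} is a finite Poincar\'e pair $(E,T\times S^1)$ of dimension $p+2$ such that $\pi_1(E)\cong\ZZ$ is generated by the meridian $*\times S^1$, the group $\pi_1(T\times *)$ maps trivially to it, and $\hat E=E\cup(T\times D^2)$ is homotopy equivalent to $S^{p+2}$. It is \emph{homotopy flexible} if, for every $A\in\SL(p,\ZZ)$, the map $A\times\id_{S^1}$ extends to a self-homotopy equivalence of $E$.
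\end{definition}

An element $f\in\mathcal F$ gives a family of loops $z\mapsto f(z)\,t$ in $X$, and hence a map $\bar f:T\times S^1\to X$. Through the mapping cylinder, we regard $\bar f$ as a pair $(X,\bar f)$. We call $f$ and $gf(g^t)^{-1}$ \emph{conjugate}, for $g\in\mathcal F$. Conjugate elements give freely homotopic maps, because the loop $f(z)t$ is replaced by $g(z)f(z)t\,g(z)^{-1}$.

Our model is the element $\ff\in\mathcal F^1$ determined by:
$$\ff_I=x_I\quad(I\text{ proper}),\qquad R(\ff)=0.$$

\begin{prop}\label{poincare}
The pair $(X,\bar\ff)$ is a homotopy flexible Poincar\'e exterior.
\end{prop}

\begin{lemma}\label{duality}
The pair $(X,\bar\ff)$ is a Poincar\'e exterior.
\end{lemma}

\begin{proof}
We compare it with the exterior of an unknotted torus. Write $T=S^1\times T'$, and embed $T'$ in the smallest of the equatorial spheres $S^p\subset S^{p+1}\subset S^{p+2}$. Let $U=D^2\times T'$ be a thin tubular neighborhood of $T'$ in $S^{p+1}$, and let $V$ be the closure of its complement. Identify $T$ with $\partial U$ so that $*\times T'$ is the push-off of $T'$ normal to $S^p$. It lies in a polar cap contained in $V$, so it is null-homotopic in $V$.

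The complement of $T$ in $S^{p+2}$ consists of two open hemispheres joined along the interiors of $U$ and $V$. Hence the exterior $E_0$ is homotopy equivalent to the unreduced suspension of $U\sqcup V$, that is, to $S^1\vee\Sigma U\vee\Sigma V$. The meridian of a point of $T$ crosses $S^{p+1}$ once in $U$ and once in $V$. So, with the suspension coordinates suitably oriented, the boundary map is $\bar g$ for $g=(\Sigma i_U)(\Sigma i_V)$, where $i_U,i_V$ are the inclusions of $T$.

Up to homotopy, $i_U$ is the projection to $T'$, so the coordinates of $\Sigma i_U$ vanish for $1\in I$. The map $i_V$ factors through $T/T'\simeq\bigvee_{I\ni1}S^{|I|}$, so $\Sigma i_V=\prod_{I\ni1}(\Sigma y_I)q_I$ for some $y_I\in\pi_{|I|}(V)$. By the Mayer--Vietoris sequence, $H_j(T)\cong H_j(U)\oplus H_j(V)$ for $0<j<p$, and $H_j(U)=H_j(V)=0$ for $j\geq p$. Therefore $t$ and the proper coordinates of $g$ define a homotopy equivalence $X\to E_0$. Under it, $g_I=x_I$ for proper $I$, and $g_{[p]}=\Sigma y_{[p]}$. In particular, $(X,\bar g)$ is a Poincar\'e exterior.

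Now $\ff=g\cdot(\beta q_{[p]})$, where:
$$\beta=-\Sigma y_{[p]}-\Big(\sum_{I\text{ proper}}x_I\eta^{p-1-|I|}\Big)\eta.$$
Since $p\geq3$, the last $\eta$ is a suspension. Thus $\beta$ factors as $S^{p+1}\xrightarrow{\Sigma\gamma}\Sigma K\to X$, where $K=V\vee S^{p-1}$ has $H_p(K)=0$. Put $X^+=X\cup_\beta e^{p+2}$. A generator $c$ of $H_{p+2}(X^+;\ZZ)$ comes from the simply connected suspension $\Sigma(K\cup_\gamma e^{p+1})$. Hence $\xi\cap c=0$ for all $\xi\in H^i(X^+;\Lambda)$ with $0<i<p+2$.

The maps $\bar\ff$ and $\bar g$ are homotopic in $X^+$. So both $(X,\bar\ff)$ and $(X,\bar g)$ map to $(X^+,\bar g)$, by the identity on $T\times S^1$. Since $\dim X=p$, these maps induce isomorphisms on absolute cohomology and on relative homology, with $\Lambda$ coefficients, in degrees below $p+2$. Each of the two pairs has a unique integral class with boundary $[T\times S^1]$, and the images of these classes differ by a multiple of $c$. Thus the two duality maps:
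$$H^i(X;\Lambda)\to H_{p+2-i}(X,T\times S^1;\Lambda)$$
correspond for $0<i<p+2$. For all other $i$, both groups vanish. So $(X,\bar\ff)$ is a Poincar\'e pair.

Finally, $\bar\ff$ and $\bar g$ induce the same maps on $\pi_1$ and on homology. Gluing in $T\times D^2$ therefore gives a simply connected homology sphere.
\end{proof}

\begin{lemma}\label{move}
Let $f\in\mathcal F^1$, let $J$ be proper, and let $u\in F^k$ have degree $|J|$. Then $f$ is conjugate to an element $f'\in\mathcal F^1$ such that:
$$R(f')\equiv R(f)+[u,f_{J^c}]\quad\bmod D^{k+2}+(1-t)\Pi_p.$$
Modulo $F^{k+1}$, we have $f'_I\equiv f_I$ for $I\neq J$, and $f'_J-f_J$ is a $\Lambda$-multiple of $u$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{collect} to $f'=(vq_J)\,f\,((-tv)q_J)$, with $v\in\Lambda u$. The two $\eta$-terms add up to $(1-t)(v\eta^{p-|J|})$. There is exactly one inversion. It contributes $\pm[v,f_{J^c}]$ if $1\in J$, and $\pm[tv,f_{J^c}]$ if $1\notin J$. Take $v=\pm u$ or $v=\pm t^{-1}u$ accordingly.
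\end{proof}

\begin{proof}[Proof of Proposition \ref{poincare}]
Call $f$ \emph{regular} if its proper coordinates lie in $F^1$ and form a $\Lambda$-basis of $F^1/F^2$. For regular $f$, the map $\phi:X\to X$ with $t\mapsto t$ and $x_I\mapsto f_I$ is a homotopy equivalence. If also $R(f)=0$, then $\phi\circ\bar\ff\simeq\bar f$, since the top coordinate is determined by the others. Elementary maps generate $\SL(p,\ZZ)$. It therefore suffices to prove, for $A$ as in Lemma \ref{shear}, that $\ff\circ A$ is conjugate to a regular $f$ with $R(f)=0$. We improve $f=\ff\circ A$ in three steps.

\smallskip
\emph{Step 1: weight two.} By Lemma \ref{shear}, $f$ is obtained from $\ff$ by inserting $((\pm x_I)q_{I'})((\pm x_I\eta)q_{I\cup\{b\}})$ just after $x_Iq_I$, for each $I$ with $a\in I$ and $b\notin I$. Apply Lemma \ref{collect} with $k=1$. For proper $J$, modulo $F^2$, we get $f_J\equiv x_J\pm x_I$ if $J=I'$ for such an $I$, and $f_J\equiv x_J$ otherwise. So $f$ is regular. The two $\eta$-terms belonging to $I$ are both $x_I\eta^{p-|I|}$, and they cancel. Inversions involving a coefficient $x_I\eta$ contribute to $D^3$. Thus, modulo $D^3$, $R(f)$ is a sum of terms $\pm[x_I,x_K]$ given by the other inversions.

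If $a,b\neq1$, then $1\in I'$ exactly when $1\in I$. There are no such inversions, and $R(f)\in D^3$.

If $a=1$, let $\mathcal B$ be the family of proper sets containing $1$. The left factor of such an inversion has coefficient $\pm x_I$ with $I\in\mathcal B$. By our ordering, so does the right factor. If $b=1$, let $\mathcal B$ be the family of proper sets not containing $1$. Now the right factor has coefficient $\pm x_K$ with $K\in\mathcal B$, and hence so does the left factor. In both cases:
$$R(f)\equiv\sum\pm[x_I,x_K]\bmod D^3,\qquad I,K\in\mathcal B.$$
In both cases the proper coordinates also have the following triangular form modulo $F^2$:
\begin{equation}\label{triangular}
f_J\equiv x_J\quad(J\in\mathcal B),\qquad f_J\in x_J+\sum_{I\in\mathcal B}\Lambda x_I\quad(J\notin\mathcal B).
\end{equation}
Remove each term $\pm[x_I,x_K]$ by Lemma \ref{move}, with $k=1$, $J=K^c$ and $u=\mp x_I$. Since $K^c\notin\mathcal B$, these moves preserve (\ref{triangular}), and hence regularity. So for every elementary $A$ we reach a regular $f\in\mathcal F^1$ with $R(f)\in D^3+(1-t)\Pi_p$.

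\smallskip
\emph{Step 2: higher weights.} Suppose $f\in\mathcal F^1$ is regular and $R(f)\in D^{k+1}+(1-t)\Pi_p$, where $k\geq2$. By regularity, every letter is a $\Lambda$-combination of the proper $f_I$ modulo $F^2$. Also $[u,t^jf_I]\equiv[t^{-j}u,f_I]$ modulo $(1-t)\Pi_p$. By Lemma \ref{span}, there are therefore $u_I\in F^k$, of degree $p-|I|$, with:
$$R(f)\equiv\sum_{I\text{ proper}}[u_I,f_I]\quad\bmod D^{k+2}+(1-t)\Pi_p.$$
Remove these terms one at a time by Lemma \ref{move}. The coordinates change only by elements of $F^2$. Hence $f$ stays regular, and the remaining brackets are unchanged modulo $D^{k+2}$. This raises $k$ by one. Since $D^{p+1}$ vanishes in degree $p$, we arrive at a regular $f$ with $R(f)=(1-t)w$ for some $w\in\Pi_p$.

\smallskip
\emph{Step 3.} Conjugate by the central element $(-w)q_{[p]}$. This subtracts $(1-t)w$ from $f_{[p]}$ and changes no other coordinate. Now $R(f)=0$.
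\end{proof}

\section{Invariant smooth exterior}\label{Sec-smooth}

In this section, we find a smooth exterior to which $\SL(p,\ZZ)$ extends by diffeomorphisms. We use surgery relative to the boundary, in dimension $p+2\geq5$, as in \cite[Chapter 10]{Wa}. The Whitehead group of $\ZZ$ is zero. By Shaneson's theorem \cite{Sh}, $L_n(\Lambda)\cong L_n(\ZZ)\oplus L_{n-1}(\ZZ)$. Here the first projection forgets the fundamental group, and the second summand is included by taking the product with $S^1$.

\begin{prop}\label{existence}
There is a compact smooth manifold $E$ with boundary $T\times S^1$ which is a homotopy flexible Poincar\'e exterior, and whose reduced homology is generated by spherical classes.
\end{prop}

\begin{proof}
We start with $(X,\bar\ff)$ and construct a normal map to it. Choose a homotopy equivalence $h:S^{p+2}\to\hat X$ transverse to $T$, so that $h^{-1}(T\times D^2)=Q\times D^2$. The framed bordism class $c\in\pi^s_p(T_+)$ of $Q\to T$ is represented by $S^{p+2}\to\hat X/X=\Sigma^2T_+$.

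Together with the constant map $q_\emptyset:T_+\to S^0$, the $q_I$ split $T_+$ stably. So $c$ is determined by the classes $c_I=q_{I*}c\in\pi^s_{p-|I|}$. Orient so that $c_{[p]}=1$. In the cofiber sequence $\hat X\to\Sigma^2T_+\to\Sigma X$, the second map is stably $\pm(tq_\emptyset+\sum\ff_Iq_I)$, and it kills $c$. Since $R(\ff)=0$, this says:
$$t\circ c_\emptyset+\sum_{I\text{ proper}}x_I\circ(c_I-\eta^{p-|I|})=0.$$
Hence $c_\emptyset=0$, and $c_I=\eta^{p-|I|}$ for $I\neq\emptyset$.

For the identity map of $T$ with the Lie framing, the $I$-th component is the class of the Lie-framed torus $T^{I^c}$, namely $\eta^{p-|I|}$. This class therefore differs from $c$ only by $\eta^p\in\pi^s_p$. If $p\geq4$, then $\eta^p=0$. If $p=3$, then $\eta^3$ lies in the image of $J$, so a change of stable framing in a disk removes the difference. In either case there is a framed bordism $W\to T$ from $Q\to T$ to the identity of $T$. We get a framed degree-one map:
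$$M=(S^{p+2}\setminus Q\times\mathring D^2)\cup(W\times S^1)\longrightarrow X,$$
which is the identity on the boundary. After $T\times D^2$ is glued in, it is framed bordant to $h$, through $(S^{p+2}\times[0,1])\cup(W\times D^2)$. Its surgery obstruction thus lies in the summand $L_{p+1}(\ZZ)$ of $L_{p+2}(\Lambda)$, and vanishes if $p$ is even.

For $p=2k-1$, we cancel the obstruction with local knots. Let $P^{2k}\subset S^{p+2}$ be the Milnor fiber of $z_0^5+z_1^3+z_2^2+\dots+z_k^2$ if $k$ is even, and of $z_0^3+z_1^2+\dots+z_k^2$ if $k$ is odd \cite{Mi}. It is $(k-1)$-connected. Its boundary $K$ is a homology sphere, whose exterior $E_K$ has fundamental group $\ZZ$. With the framing given by the embedding, $P$ has signature $\pm8$ or Kervaire invariant $1$, respectively.

Let $C$ be a compact contractible topological manifold with boundary $K$. For $p\geq5$ take the cone, and for $p=3$ use Freedman's theorem \cite{Fr}. Choose a degree-one map $P\to C$ which is the identity on $K$ and a homeomorphism over a ball. Deleting the ball gives $P_0\to C_0$, and hence a normal map:
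$$M_K=E_K\cup(P_0\times S^1)\longrightarrow X_K=E_K\cup(C_0\times S^1).$$
Its source is smooth and framed, and it is the identity on the boundary $S^p\times S^1$. Its obstruction generates the summand $L_{p+1}(\ZZ)$. The target is a homology circle with fundamental group $\ZZ$. Reversing the orientation changes the sign of the obstruction.

Glue copies of $M_K\to X_K$ to $M\to X$ along subsets $D^p\times S^1$ of the boundaries. The framings match, because on both sides the meridian has the bounding framing. Obstructions add, so we obtain a normal map $M'\to X'$ with zero obstruction. For $p$ even, put $X'=X$.

The space $X'$ is a Poincar\'e exterior, as $\hat X'$ is a connected sum of homotopy spheres, and $X\to X'$ is a homology isomorphism. It is also homotopy flexible. Indeed, isotope $A\in\SL(p,\ZZ)$ to a map $A'$ which is the identity on the gluing disks. Extend $A'\times\id$ to a homotopy equivalence of $X$, and then by the identity on the copies of $X_K$. Surgery on $M'$ now gives a smooth $E$ that is homotopy equivalent to $X'$ relative to the boundary.
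\end{proof}

The normal invariant of $E$ need not be invariant under the extensions. We correct it with the next lemma. Results of this kind are classical for finite groups (cf.\ \cite{CPS}); we prove the form we need.

\begin{lemma}\label{H1}
Let $B$ be an abelian group, and suppose $(p,i)\neq(3,1),(3,2),(4,2)$. Then $H^1(\SL(p,\ZZ);-)$ vanishes on every subquotient module of $\bigwedge^i\ZZ^p\otimes B$.
\end{lemma}

\begin{proof}
The inverse-transpose automorphism exchanges $i$ and $p-i$, so assume $i\leq p/2$. Then $i\neq p-2$. Let $v_I$, $|I|=i$, be the standard basis. The elementary matrix $e_{ab}$ acts as $1+E_{ab}$, where $E_{ab}$ replaces $v_b$ by $v_a$, and kills $v_I$ unless $b\in I$ and $a\notin I$. Products of the operators $E_{ab}E_{ba}$ project onto the individual summands $v_I\otimes B$, and the $E_{ab}$ carry these summands to one another. So every submodule has the form $\bigwedge^i\ZZ^p\otimes B'$, and it suffices to treat $\bigwedge^i\ZZ^p\otimes B$ itself.

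Let $\gamma$ be a cocycle, and put $\gamma_{ab}=\gamma(e_{ab})$. For distinct $a,b,c$, we have $E_{ac}E_{bc}=E_{ac}E_{ab}=0$. The relation $e_{ab}e_{bc}=e_{ac}e_{bc}e_{ab}$ then gives:
\begin{equation}\label{steinberg}
\gamma_{ac}=E_{ab}\gamma_{bc}-E_{bc}\gamma_{ab}-E_{ac}(\gamma_{ab}+\gamma_{bc}).
\end{equation}
This holds for every $b\neq a,c$. Hence $v_I$ can occur in $\gamma_{ac}$ only if $a\in I$ and $c\notin I$, or $I=\{a,c\}$, or $I^c=\{a,c\}$. The last case is excluded. So:
$$\gamma_{ac}=E_{ac}m_{ac}+(v_a\wedge v_c)\otimes u_{ac},$$
for some $m_{ac}$ and $u_{ac}$, where the second term occurs only if $i=2$, and thus $p\geq5$.

In that case, fix $b\neq c$. For $a\neq b,c$, let $\mu_{ac}$ and $\mu_{ab}$ be the coefficients of $v_c\wedge v_b$ in $m_{ac}$ and $m_{ab}$. The coefficient of $v_a\wedge v_b$ in (\ref{steinberg}) gives $\mu_{ac}=\mu_{ab}+u_{bc}$. For $a'\neq a,b,c$, the matrices $e_{ac}$ and $e_{a'b}$ commute, so $E_{a'b}\gamma_{ac}=E_{ac}\gamma_{a'b}$. The coefficient of $v_a\wedge v_{a'}$ gives $\mu_{ac}=\mu_{a'b}$. With a fifth index $a''$, we get $\mu_{ac}=\mu_{a'b}=\mu_{a''c}=\mu_{ab}$. Hence $u_{bc}=0$.

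So in all cases $\gamma_{ac}=E_{ac}m_{ac}$, and (\ref{steinberg}) becomes:
$$E_{ac}m_{ac}=E_{ab}E_{bc}m_{bc}-E_{bc}E_{ab}m_{ab}.$$
Recall that $E_{ac}=E_{ab}E_{bc}-E_{bc}E_{ab}$. Suppose $c\in I$ and $a\notin I$, and write $m^I$ for the coefficient of $v_I$ in $m$. We obtain $m^I_{ac}=m^I_{bc}$ if $b\notin I$, and $m^I_{ac}=m^I_{ab}$ if $b\in I$. Thus $m^I_{ac}$ does not depend on the choice of $c\in I$ and $a\notin I$. These common values define an element $m$ with $\gamma_{ac}=(e_{ac}-1)m$ for all $a\neq c$. So $\gamma$ is a coboundary.
\end{proof}

\begin{prop}\label{rigid}
Let $E$ be as in Proposition \ref{existence}. There is a smooth manifold $E'$, homotopy equivalent to $E$ relative to $T\times S^1$, such that $A\times\id_{S^1}$ extends to a diffeomorphism of $E'$ for every $A\in\SL(p,\ZZ)$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the group of self-homotopy equivalences of $E$ which restrict on the boundary to some $A\times\id$, taken up to homotopy relative to the boundary. The restriction $\rho:\mathcal G\to\SL(p,\ZZ)$ is onto. The group $\mathcal G$ preserves the orientation and acts trivially on $\pi_1(E)$. It acts by composition on the smooth surgery sequence relative to the boundary:
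$$L_{p+3}(\Lambda)\longrightarrow\mathcal S(E)\longrightarrow\mathcal N(E)\longrightarrow L_{p+2}(\Lambda),$$
trivially on the two $L$-groups. If $\phi\in\mathcal G$ fixes a structure $E'\to E$, then $\rho(\phi)\times\id$ extends to a diffeomorphism of $E'$, by the $s$-cobordism theorem. So we need a structure whose stabilizer maps onto $\SL(p,\ZZ)$.

Let $\mathcal O\subset\mathcal N(E)$ consist of the normal invariants which have zero surgery obstruction, and which become trivial in $\mathcal N(\hat E)$ when $T\times D^2$ is glued in. It contains the class of $\id_E$. It is $\mathcal G$-invariant, since each $\phi$ extends to a degree-one map of the homotopy sphere $\hat E$, and such a map is homotopic to the identity.

Let $N=[\Sigma T_+,G/O]$ be the group of normal invariants of $T\times[0,1]$ relative to the boundary. It acts on $\mathcal N(E)$: take the product with $S^1$ and attach it along a collar. The sequence of the pair $(\hat E,T\times D^2)$:
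$$[\Sigma T_+,G/O]\longrightarrow[E/\partial E,G/O]\longrightarrow[\hat E,G/O]$$
is exact, so the orbits are the fibers of $\mathcal N(E)\to\mathcal N(\hat E)$. Surgery obstructions add under this action. Hence $\mathcal O$ is an orbit of the submodule $N'$, the kernel of the obstruction homomorphism $N\to L_{p+2}(\Lambda)$. Since $\phi$ may be taken to be a product on a collar:
$$\phi(v+\nu)=\rho(\phi)v+\phi\nu\qquad(v\in N,\ \nu\in\mathcal N(E)).$$
In particular, $\ker\rho$ acts on $\mathcal O$ by translations. Let $N_1\leq N'$ be the submodule of elements which act on $\mathcal O$ as some element of $\ker\rho$ does. Then $\mathcal O/\ker\rho$ is a torsor under $N'/N_1$, with an affine action of $\SL(p,\ZZ)$.

We claim that $H^1(\SL(p,\ZZ);N'/N_1)=0$. The skeletal filtration gives $N'/N_1$ a finite invariant filtration whose layers are subquotients of:
$$H^i(T;\pi_{i+1}(G/O))\cong{\textstyle\bigwedge^{p-i}}\ZZ^p\otimes\pi_{i+1}(G/O),\qquad1\leq i\leq p.$$
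As $\pi_3(G/O)=0$, Lemma \ref{H1} applies to every layer except the one with $p=3$ and $i=1$.

We show that this layer is zero. Let $p=3$. For $y\in\pi_3(E)$, the pinch map:
$$E\longrightarrow E\vee S^5\xrightarrow{\ \id\vee y\eta^2\ }E$$
lies in $\ker\rho$. The manifold $E$ is stably parallelizable. As a framed normal map, the pinch map differs from the identity by the closed manifold $S^3\times T^2\to S^3\xrightarrow{y}E$, with the Lie framing on $T^2$. This framing has Kervaire invariant one. So the primary class of the normal invariant, in $H^2(E,\partial E;\pi_2(G/O))\cong H_3(E;\ZZ_2)$, is the Hurewicz image of $y$ (cf.\ \cite[Theorem 16.5]{Wa}). All classes in $H_3(E;\ZZ_2)$ are spherical, and the coboundary $H^1(T;\ZZ_2)\to H^2(E,\partial E;\ZZ_2)$ is an isomorphism. Therefore $N_1$ maps onto $H^1(T;\pi_2(G/O))$. This proves the claim.

By the claim, $\SL(p,\ZZ)$ fixes a point of $\mathcal O/\ker\rho$. Thus there is $\nu\in\mathcal O$ whose stabilizer $\mathcal G_\nu$ maps onto $\SL(p,\ZZ)$. The fiber of $\mathcal S(E)$ over $\nu$ is nonempty. The abelian group $L_{p+3}(\Lambda)$ acts transitively on it, and commutes with $\mathcal G_\nu$. So $\mathcal G_\nu$ acts on this fiber by translations, and its commutator subgroup acts trivially. Since $\SL(p,\ZZ)$ is perfect, that subgroup still maps onto $\SL(p,\ZZ)$. Any structure over $\nu$ will therefore do.
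\end{proof}

\section{Embedded $p$-tori in $\RR^{p+2}$}\label{Sec-tori}

In this section, we prove the results stated in the introduction. Let $\mathscr I_\cat(T^p)$ be the kernel of the action of $\mcg_\cat(T^p)$ on $H_1(T^p)$, so that $\mcg_\cat(T^p)=\mathscr I_\cat(T^p)\rtimes\SL(p,\ZZ)$. This kernel is trivial for $p\leq3$ (see \cite[Section 5]{DLWY1}). PL structures are given by smooth triangulations in which a tubular neighborhood $T^p\times D^2$ is a PL product.

We take exteriors in $S^{p+2}=\RR^{p+2}\cup\{\infty\}$. If $\tau\times\id_{S^1}$ extends to a $\cat$-automorphism of the exterior, then $\tau$ extends over $S^{p+2}$. An isotopy supported in the exterior makes the extension fix $\infty$, and in the smooth case a neighborhood of $\infty$. So $\tau$ extends over $\RR^{p+2}$.

The topological case of the next lemma is contained in \cite[Lemma 5.2]{DLWY1}.

\begin{lemma}\label{torelli}
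Suppose the exterior $E$ of $\imath:T^p\hookrightarrow\RR^{p+2}$ has fundamental group $\ZZ$. Then $\mathscr I_\cat(T^p)\leq\esg_\cat(\imath)$ for $\cat=\topo,\pl$, and also for $\cat=\diff$ if $p\leq5$.
\end{lemma}

\begin{proof}
We may assume $p\geq4$. Let $[\tau]\in\mathscr I_\cat(T^p)$. A homotopy from $\tau$ to the identity gives a self-homotopy equivalence $H$ of $T^p\times[0,1]$, which is a $\cat$-automorphism on the boundary. For $\cat=\pl,\topo$, the surgery obstruction map:
$$[\Sigma T^p_+,G/\cat]\longrightarrow L_{p+1}(\ZZ[\ZZ^p])$$
is injective, by the classification of fake tori (\cite{HS}, \cite[Chapter 15A]{Wa}, \cite[Essay V]{KS}). So $H$ has trivial normal invariant. The same holds for $\diff$ when $p\leq5$, because $PL/O$ is $6$-connected.

Let $\phi:E\to E$ be $H\times\id_{S^1}$ on a collar and the identity elsewhere. It restricts to $\tau\times\id$ on $\partial E$, and it has trivial normal invariant. Hence its class in the structure set lies in the orbit of $\id_E$ under $L_{p+3}(\ZZ)\oplus L_{p+2}(\ZZ)$.

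For $\pl$ and $\topo$, the map $\pi_n(G/\cat)\to L_n(\ZZ)$ is onto for $n\geq5$. Both summands are then realized by normal maps to $S^1\times D^{p+1}\times[0,1]$ relative to the whole boundary, and so they act trivially. The same is true for $\diff$ when $p=4$, since $L_7(\ZZ)=0$ and $\pi_6(G/O)\to L_6(\ZZ)$ is onto. In these cases $\phi$ is homotopic, relative to the boundary, to a $\cat$-automorphism.

For $\diff$ and $p=5$, only $L_8(\ZZ)$ remains, and it acts by connected sum with homotopy spheres. We get a diffeomorphism $E\to E\#\Theta$ that extends $\tau\times\id$. Gluing in $T^5\times D^2$ shows that $\Theta$ is the standard sphere. So $\tau\times\id$ extends to a diffeomorphism of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E'$ be given by Propositions \ref{existence} and \ref{rigid}. Then $\hat E'$ is a smooth homotopy sphere. The extensions of the maps $A\times\id$ may be isotoped to be the identity on a ball in the interior of $E'$. After a connected sum with $-\hat E'$ in this ball, we may assume $\hat E'=S^{p+2}$. The core of $T^p\times D^2$ is then a smooth embedding $\imath:T^p\hookrightarrow\RR^{p+2}$, over which every element of $\SL(p,\ZZ)$ extends to a compactly supported diffeomorphism.

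By the uniqueness of smooth triangulations, applied to $E'$ relative to its boundary, these elements also extend as PL homeomorphisms. Since $\pi_1(E')=\ZZ$, Lemma \ref{torelli} applies. The theorem follows from $\mcg_\cat(T^p)=\mathscr I_\cat(T^p)\rtimes\SL(p,\ZZ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The group $\SL(p,\ZZ)$ permutes the $2^p-1$ non-Lie-group spin structures transitively, and unknotted embeddings induce such structures \cite[Section 5]{DLWY1}. So each of them is induced by some unknotted embedding. Its extendable subgroup lies in the stabilizer, and both groups have index $2^p-1$. The Lie-group structure bounds only if $p\geq3$. In that case it is induced by the embedding of Theorem \ref{main}, since otherwise (\ref{old}) would hold. The statement about the minimum follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknotted}]
The index is at least $2^p-1$ by \cite[Corollary 1.8]{DLWY1}. An unknotted torus is equivalent, up to reparametrization, to a connected hypersurface of an equator. Its exterior therefore has fundamental group $\ZZ$, as in the proof of Lemma \ref{duality}. By Lemma \ref{torelli}, $\esg_\cat(\imath)$ contains $\mathscr I_\cat(T^p)$ in the stated cases. For the standard model, a subgroup of index $2^p-1$ in $\SL(p,\ZZ)$ extends smoothly \cite[Theorem 1.5]{DLWY2}. This gives the opposite inequality, and reparametrization only conjugates the extendable subgroup.
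\end{proof}

\begin{proof}[Proof of Proposition \ref{exotic}]
In dimensions $p+1\equiv1,2\bmod8$ with $p\geq8$, there is a homotopy sphere $\Theta$ which does not bound a spin manifold (see \cite[Chapter II]{LM}). Write it as a twisted sphere, using a diffeomorphism of $D^p$ fixed near the boundary. Place this diffeomorphism in a disk of $T^p$, and call the result $\tau$. With suitable orientations, the mapping torus of $\tau$ is $T^{p+1}\#\Theta$. Every spin structure on $T^{p+1}$ bounds, so no spin structure on $T^{p+1}\#\Theta$ does.

Suppose $\tau$ extends to an orientation-preserving diffeomorphism $\tilde\tau$ of $\RR^{p+2}$. Since $\tilde\tau$ is isotopic to the identity, its mapping torus is $\RR^{p+2}\times S^1$, which embeds in $\RR^{p+3}$. Thus $T^{p+1}\#\Theta$ embeds smoothly in $\RR^{p+3}$. It then has a bounding spin structure by \cite[Proposition 1.1]{DLWY1}, a contradiction.
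\end{proof}

\end{document}
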